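# A short proof of the anelastic limit for stratified flows with potential temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feireisl, Klein, Novotný and Zatorska proved that weak solutions of the compressible Navier–Stokes system with a transported potential temperature converge to solutions of the anelastic system. For ill-prepared data on an infinite slab, their proof rests on a weighted Helmholtz decomposition, the RAGE theorem and two pressure estimates imported from other papers. We replace all of this by one elementary compactness inequality, Plancherel's theorem and one test function. We also give a short proof of their estimate for well-prepared data, with a corrected density term and a better rate. An appendix lowers their restriction $\gamma>3$ to $\gamma>3/2$ for renormalized solutions.

## 1. Setting and results

### 1.1. Weak solutions

Let $\Omega=\Omega_h\times(0,1)$, where $\Omega_h=\mathbb R^2$ or $\mathbb T^2$, and let $F=-gx_3$. The system studied in [FKNZ] is
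$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho\Theta)+\operatorname{div}(\rho\Theta u)=0,
$$
$$
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\varepsilon^{-2}\nabla(\rho\Theta)^\gamma=\nu\operatorname{div}\mathbb S+\varepsilon^{-2}\rho\nabla F,
$$
with complete slip boundary conditions. Here
$$\mathbb S=\mu\left(\nabla u+\nabla^tu-\tfrac23\operatorname{div}u\,\mathbb I\right)+\lambda\operatorname{div}u\,\mathbb I,\qquad \mu>0,\quad\lambda\ge0 .$$
The static density $r=r(x_3)$ is positive on $[0,1]$ and solves $\nabla r^\gamma=r\nabla F$. Set $h=\gamma r^{\gamma-2}$ and
$$
Z=\rho\Theta,\qquad \theta=\frac{\Theta-1}{\varepsilon^2},\qquad s=\frac{Z-r}{\varepsilon},\qquad
P=\frac{Z^\gamma-r^\gamma-\gamma r^{\gamma-1}(Z-r)}{\varepsilon^2}\ge0 .
$$
The initial data are
$$\rho(0)=r+\varepsilon\rho^{(1)}_{0,\varepsilon},\qquad u(0)=u_{0,\varepsilon},\qquad\theta(0)=\theta_{0,\varepsilon},$$
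where $\rho^{(1)}_{0,\varepsilon}$, $u_{0,\varepsilon}$ and $\theta_{0,\varepsilon}$ have $L^2$ and $L^\infty$ norms at most $D$. As in [FKNZ], $\varepsilon$ is small. In particular $\varepsilon\le1$ and $\varepsilon^2D\le1/2$.

We omit the index $\varepsilon$ on solutions. We write $\int=\int_\Omega dx$, $\iint=\int_0^T\!\int$ and $L^pX=L^p(0,T;X)$. "Local" means on bounded subsets of $\Omega$. Let
$$V=\{w\in H^1(\Omega)^3:\ w_3=0\text{ on }\partial\Omega\}.$$

Test functions $\phi$ (scalar) and $\varphi$ (vector) belong to $C_c^\infty([0,T]\times\overline\Omega)$, with $\varphi_3=0$ on $\partial\Omega$. Since $\nabla F=h\nabla r$,
$$
\frac{Z^\gamma\operatorname{div}\varphi+\rho\nabla F\cdot\varphi}{\varepsilon^2}
=\frac{\operatorname{div}(r^\gamma\varphi)}{\varepsilon^2}+\frac{hs}{\varepsilon}\operatorname{div}(r\varphi)+P\operatorname{div}\varphi-\rho\theta\nabla F\cdot\varphi .
$$
The first term on the right integrates to zero. The definition of a finite energy weak solution in [FKNZ] therefore reads as follows. We require
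$$\rho,\Theta\ge0,\qquad \rho-r\in L^\infty(L^2+L^\gamma),\qquad\Theta\in L^\infty L^\infty,\qquad u\in L^2V .$$
For all test functions and all $G\in C(\mathbb R)$,
$$
\Big[\int\rho G(\theta)\phi\Big]_0^t=\int_0^t\!\!\int\rho G(\theta)(\partial_t\phi+u\cdot\nabla\phi), \tag{T}
$$
$$
\begin{aligned}
\Big[\int\rho u\cdot\varphi\Big]_0^t=\int_0^t\!\!\int\Big\{&\rho u\cdot\partial_t\varphi+(\rho u\otimes u-\nu\mathbb S):\nabla\varphi-\rho\theta\nabla F\cdot\varphi\\
&+P\operatorname{div}\varphi+\frac{hs}{\varepsilon}\operatorname{div}(r\varphi)\Big\}.
\end{aligned}\tag{M}
$$
The energy $E=\int\big(\frac12\rho|u|^2+\frac{P}{\gamma-1}\big)$ belongs to $L^\infty(0,T)$ and satisfies
$$
E(t)+\nu\int_0^t\!\!\int\mathbb S:\nabla u\le E(0)-\int_0^t\!\!\int\rho\theta\,\nabla F\cdot u. \tag{E}
$$

On the torus, (E) is equivalent to the usual energy inequality, by (T) with $G(\theta)=\Theta$ and $\phi=r^{\gamma-1}$. On the infinite slab the usual energy is infinite, and (E) is the form used in [FKNZ, §3.2]. As in that paper, we set $\theta=0$ where $\rho=0$.

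The variables $\rho$, $\rho u$ and $\rho\theta$ are weakly continuous in time. Thus the bounds below on convex functionals of them extend from almost every $t$ to every $t$.

### 1.2. The theorems

**Theorem A (ill-prepared data).** *Let $\Omega=\mathbb R^2\times(0,1)$, let $\gamma>3$, and fix $\nu>0$. Suppose $u_{0,\varepsilon}\rightharpoonup v_0$ and $\theta_{0,\varepsilon}\rightharpoonup\mathcal T_0$ in $L^2$. Then $\sup_t\|\rho-r\|_{L^2}\le C\varepsilon$ and, along a subsequence $\varepsilon\to0$,*
$$
u\rightharpoonup v\ \text{ in }L^2V,\qquad u\to v\ \text{ in }L^2_{\rm loc}([0,T]\times\overline\Omega),\qquad\theta\overset{*}{\rightharpoonup}\mathcal T\ \text{ in }L^\infty((0,T)\times\Omega).
$$
*The limit is a weak solution of the anelastic Navier–Stokes system with data $(v_0,\mathcal T_0)$. That is, $v\in L^\infty L^2$, $\operatorname{div}(rv)=0$, and*
$$
\iint r\mathcal T(\partial_t\phi+v\cdot\nabla\phi)=-\int r\mathcal T_0\,\phi(0),
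$$
$$
\iint\big\{rv\cdot\partial_t\varphi+(rv\otimes v-\nu\mathbb S(\nabla v)):\nabla\varphi-r\mathcal T\nabla F\cdot\varphi\big\}=-\int rv_0\cdot\varphi(0)
$$
*for all test functions that vanish at $t=T$, with $\operatorname{div}(r\varphi)=0$.*

This is [FKNZ, Theorem 2.2], without its $L^1$ hypotheses on the data.

**Theorem B (well-prepared data).** *Let $\Omega=\mathbb T^2\times(0,1)$ and $\gamma>3/2$. Let $(v,\mathcal T,\Pi)\in C^1([0,T]\times\overline\Omega)$ solve*
$$
\partial_tv+v\cdot\nabla v+\nabla\Pi=-\mathcal T\nabla F,\qquad\partial_t\mathcal T+v\cdot\nabla\mathcal T=0,\qquad\operatorname{div}(rv)=0,
$$
*with $v_3=0$ on $\partial\Omega$ and data $(v_0,\mathcal T_0)$. Then*
$$
\begin{aligned}
\sup_{t\in[0,T]}\int\Big\{&\rho|u-v|^2+(1+\rho)^{\gamma-2}\Big|\frac{\rho-r}{\varepsilon}\Big|^2+\rho|\theta-\mathcal T|^2\Big\}\\
&\le C\Big(\varepsilon^2+\nu+\|u_{0,\varepsilon}-v_0\|_2^2+\|\rho^{(1)}_{0,\varepsilon}\|_2^2+\|\theta_{0,\varepsilon}-\mathcal T_0\|_2^2\Big).
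\end{aligned}
$$
*The constant depends on $T$, $D$ and the $C^1$ norm of the limit solution, but not on $\varepsilon$ or $\nu$.*

This is [FKNZ, Theorem 2.1], with $\varepsilon$ improved to $\varepsilon^2$ and with one necessary correction. The arXiv version prints the density term as $|(\rho-r)/\varepsilon|^\gamma$. This agrees with ours for $\gamma=2$. For every other $\gamma>3/2$ the printed estimate is false, as Appendix II shows. Our term is the one that the relative energy of [FKNZ] controls.

### 1.3. Previous work and what is new

For constant $\Theta$, the anelastic limit was established by Masmoudi [M] and by Feireisl, Málek, Novotný and Straškraba [FMNS]. Feireisl [F] treated unbounded domains using the RAGE theorem. Donatelli and Feireisl [DF] obtained an inviscid limit in $\mathbb R^3$ using Strichartz estimates. Recent work concerns degenerate viscosity [CFLZ] and strong solutions in bounded domains [OW].

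The only proof of Theorem A that I know is the original one. It has two difficult parts, and both are replaced here.

1. **Strong convergence of the velocity.** In [FKNZ] the momentum is split by a weighted Helmholtz projection. The solenoidal part is handled by the Aubin–Lions lemma. The gradient part needs a self-adjoint wave operator, its functional calculus, a representation of the forcing taken from [F], and the RAGE theorem. Here Lemma 2 and Plancherel's theorem treat the whole velocity at once. The forcing only has to be bounded when tested against a fixed function in $C_c^\infty(\Omega)$.

2. **Vanishing of the quadratic pressure $P$.** In [FKNZ] this needs spatial compactness of $s$, taken from [M, Proposition 4.1], and a separate higher integrability estimate, taken from [F, §6]. Here one test function gives the result directly.

The proofs of Theorems A and B use nothing deeper than the Sobolev and Rellich embeddings, Plancherel's theorem and the Calderón–Zygmund inequality.

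Several ideas have classical sources. Lemma 1 uses Weidmann's dilation proof of the virial theorem [W]. Lemma 2 is a version of Ehrling's lemma [E] with a parameter. Compactness via the Fourier transform in time goes back to J.-L. Lions [L1]. Métivier and Schochet [MS] deduced local decay from the absence of eigenfunctions by a time-frequency argument with defect measures. Test functions of the form $\nabla\Delta^{-1}(\text{density})$ are due to P.-L. Lions [L2]. The proof of Theorem B is a condensed form of the relative energy method [D, FKNZ] and involves no new principle.

## 2. Energy bounds

In this section $\gamma>3/2$.

**Temperature.** For $G\ge0$, the integral $\int\rho G(\theta)$ is constant in time. On the torus, take $\phi=1$ in (T). On the infinite slab, take cutoffs $\phi=\zeta(x_h/n)\uparrow1$, with $\zeta=1$ on the unit disc. Their gradients are bounded in $L^2\cap L^\infty$ and supported in $\{|x_h|\ge n\}$. Since $\rho u\in L^2(L^1+L^2)$, the flux term tends to zero.

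Choosing $G=(|\theta|-D)_+$ and $G=\theta^2$ gives
$$
|\theta|\le D,\qquad \tfrac12\le\Theta\le\tfrac32,\qquad\int\rho\theta^2=\text{const}\le C. \tag{1}
$$

**Energy.** For $u\in V$, two integrations by parts give $\int\partial_iu_j\,\partial_ju_i=\int(\operatorname{div}u)^2$, because the boundary is flat and $u_3$ vanishes on it. Hence $\int\mathbb S:\nabla u\ge\mu\|\nabla u\|_2^2$. Taylor's formula and the growth of $Z^\gamma$ give the two-sided bound
$$
\varepsilon^2P\simeq(Z-r)^2(1+Z)^{\gamma-2}. \tag{2}
$$
In particular $E(0)\le C$. By (E), (1) and Gronwall's lemma,
$$
\sup_tE(t)+\nu\iint|\nabla u|^2\le C. \tag{3}
$$
Put $M=2\max r$. Since $\rho=Z-\varepsilon^2\rho\theta$, (1)–(3) imply
$$
\int_{\{Z\le M\}}\big(|Z-r|^2+|\rho-r|^2\big)+\int_{\{Z>M\}}\big(1+Z^\gamma+\rho^\gamma\big)\le C\varepsilon^2. \tag{4}
$$
These constants do not depend on $\nu$.

**Velocity.** From now until the end of Section 4, $\nu$ is fixed and $\Omega=\mathbb R^2\times(0,1)$. Since $\rho>r$ on $\{Z>M\}$,
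$$
\int r|u|^2\le\int\rho|u|^2+\|(r-\rho)_+\|_2\|u\|_4^2\le C+C\varepsilon\|u\|_{H^1}^2 .
$$
Together with (3), this bounds $u$ in $L^2V$ for small $\varepsilon$. Pass to a subsequence such that $u\rightharpoonup v$ in $L^2V$ and $\theta\overset{*}{\rightharpoonup}\mathcal T$ in $L^\infty$. By (4),
$$
(Z-r)u\to0\quad\text{and}\quad(\rho-r)u\to0\qquad\text{in }L^2L^1. \tag{5}
$$
The continuity equation then gives $\operatorname{div}(rv)=0$.

Finally, for $\gamma\ge2$, (4) yields
$$
\|s\|_2\le C,\qquad\|\rho-r\|_2\le C\varepsilon,\qquad Z-r\to0\ \text{ and }\ \rho-r\to0\ \text{ in }L^\infty(L^2\cap L^\gamma). \tag{6}
$$

## 3. Decay of the acoustic waves

In Sections 3 and 4, $\gamma>3$.

Let $X$ be the complex Hilbert space $L^2(\Omega)\times V$. For $\omega\in\mathbb R$, define $L_\omega:X\to H^{-1}(\Omega)^7$ by
$$
L_\omega(\sigma,w)=\left(\frac{i\omega\sigma+\operatorname{div}(rw)}{1+|\omega|},\ \frac{i\omega w+\nabla(h\sigma)}{1+|\omega|},\ \operatorname{curl}w\right).
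$$
This family extends continuously to $\omega\in[-\infty,\infty]$, with $L_{\pm\infty}(\sigma,w)=(\pm i\sigma,\pm iw,\operatorname{curl}w)$.

**Lemma 1.** *$L_\omega$ is injective for every $\omega\in[-\infty,\infty]$.*

*Proof.* We may assume that $\omega$ is finite. Let $L_\omega(\sigma,w)=0$. Then
$$
\nabla w_1=\partial_1w,\qquad h\,\partial_1\sigma=-i\omega w_1. \tag{7}
$$
Let $\psi\in C_c^\infty(\overline\Omega)$. Since $r$ is independent of $x_1$ and $w_3=0$ on $\partial\Omega$,
$$
\int r\nabla w_1\cdot\nabla\psi=-\int rw\cdot\nabla\partial_1\psi=\int\operatorname{div}(rw)\,\partial_1\psi=-i\omega\int\sigma\,\partial_1\psi=\omega^2\int\frac{w_1\psi}{h}.
$$
Let $f$ be the real or imaginary part of $w_1$, and put $f_a(x)=f(ax_1,x_2,x_3)$ for $a>0$. By density and a change of variables,
$$
\int r\big(a^{-2}\partial_1f_a\,\partial_1\psi+\partial_2f_a\,\partial_2\psi+\partial_3f_a\,\partial_3\psi\big)=\omega^2\int\frac{f_a\psi}{h}\qquad\text{for all }\psi\in H^1(\Omega).
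$$
Take $\psi=f$ here, take $\psi=f_a$ in the identity for $f$, and subtract. This gives
$$(1-a^{-2})\int r\,\partial_1f\,\partial_1f_a=0.$$
Divide by $1-a^{-2}$ and let $a\to1$ to get $\partial_1f=0$. A function in $L^2(\Omega)$ that is independent of $x_1$ vanishes. Hence $w_1=0$, and then $w=0$ and $\sigma=0$ by (7). ∎

Fix a sequence $(\psi_j)\subset C_c^\infty(\Omega)^7$ that is dense in $H_0^1(\Omega)^7$.

**Lemma 2.** *Let $K$ be a compact linear operator from $X$ to a Hilbert space $Y$, and let $\eta>0$. There is an $n$ such that*
$$
\|KU\|_Y^2\le\eta\|U\|_X^2+n\sum_{j\le n}|\langle L_\omega U,\psi_j\rangle|^2\qquad\text{for all }U\in X,\ \omega\in\mathbb R .
$$

*Proof.* Otherwise, for each $n$ the inequality fails for some $\omega_n$ and some $U_n$ of norm one. Along a subsequence, $U_n\rightharpoonup U$ and $\omega_n\to\omega\in[-\infty,\infty]$. For $j\le n$ we have $|\langle L_{\omega_n}U_n,\psi_j\rangle|^2\le\|K\|^2/n$. Thus $L_\omega U=0$, so $U=0$ by Lemma 1. But compactness gives $\|KU\|_Y^2=\lim\|KU_n\|_Y^2\ge\eta$. ∎

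**Proposition 3.** *For every such $K$, we have $K(s,u-v)\to0$ in $L^2(0,T;Y)$.*

*Proof.* The family $U=(s,u-v)$ is bounded in $L^2X$. Put
$$\hat f(\tau)=\int_0^Te^{-i\tau t}f(t)\,dt,\qquad\omega=\varepsilon\tau,\qquad m=\rho u/r .$$
Let $\psi\in C_c^\infty(\Omega)$ be scalar or vector valued. Use $\phi=e^{-i\tau t}\psi$ in (T) with $G(\theta)=\Theta$, and use $\varphi=\varepsilon e^{-i\tau t}\psi/r$ in (M). The bounds of Section 2 give
$$
i\omega\hat s+\operatorname{div}\widehat{Zu}=O(\varepsilon),\qquad i\omega\hat m+\nabla(h\hat s)=O(\varepsilon). \tag{8}
$$
Here $O(\varepsilon)$ denotes a distribution whose pairing with each $\psi$ is bounded by $C_\psi\varepsilon$, uniformly in $\tau$. It includes the terms at $t=0$ and $t=T$.

Call a family of distributions $f_\varepsilon(\tau)$ *negligible* if
$$\int_{\mathbb R}|\langle f_\varepsilon(\tau),\psi\rangle|^2\,d\tau\to0\qquad\text{for every }\psi\in C_c^\infty(\Omega).$$
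This property is preserved by $x$-derivatives and by bounded factors depending on $(\varepsilon,\tau)$. The following families are negligible.

- $\widehat{Zu}-r\hat u$ and $\hat m-\hat u$, by (5) and Plancherel's theorem.
- $O(\varepsilon)/(1+|\omega|)$, because $\int_{\mathbb R}\varepsilon^2(1+\varepsilon|\tau|)^{-2}d\tau=2\varepsilon$.
- $\omega\hat v/(1+|\omega|)$, by dominated convergence.
- $\operatorname{curl}(\hat m-\hat v)$, also by dominated convergence. Indeed, $\hat m(\tau)\to\hat v(\tau)$ in distributions for each $\tau$. Moreover $\hat m=O(1)$, and the curl of the second equation in (8) gives $\tau\operatorname{curl}\hat m=O(1)$. Hence $|\langle\operatorname{curl}\hat m,\psi\rangle|\le C_\psi/(1+|\tau|)$.

Combining these facts with (8) and $\operatorname{div}(r\hat v)=0$, we see that all three components of $L_{\varepsilon\tau}\hat U(\tau)$ are negligible.

Apply Lemma 2 to $\hat U(\tau)$ with $\omega=\varepsilon\tau$, and integrate in $\tau$. By Plancherel's theorem,
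$$
\limsup_{\varepsilon\to0}\int_0^T\|KU\|_Y^2\,dt\le\eta\,\sup_\varepsilon\int_0^T\|U\|_X^2\,dt\le C\eta .
$$
Since $\eta$ is arbitrary, the proposition follows. ∎

The restriction of $w$ to a bounded subset of $\Omega$ is compact from $V$ to $L^2$, by Rellich's theorem. Proposition 3 therefore gives $u\to v$ in $L^2L^2_{\rm loc}$. By (6), $Z-r$ and $\rho-r$ tend to zero in $L^\infty L^3$, while $u$ is bounded in $L^2L^6$. Thus
$$
u\to v,\qquad Zu\to rv,\qquad\rho u\to rv\qquad\text{in }L^2_{\rm loc}([0,T]\times\overline\Omega). \tag{9}
$$

## 4. The pressure, and the proof of Theorem A

**Proposition 4.** *For every $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, we have $\iint\chi^2P\to0$.*

*Proof.* Put $\mathcal Nf=\nabla\Delta^{-1}(\chi f)$, where $\Delta^{-1}$ is the Newtonian potential in $\mathbb R^3$. Then $\operatorname{div}\mathcal Nf=\chi f$. We take norms of $\mathcal Nf$ on a fixed ball containing $\operatorname{supp}\chi$, and all other spatial norms on $\operatorname{supp}\chi$.

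For $1<q<\infty$, the Calderón–Zygmund inequality says that $\mathcal N:L^q\to W^{1,q}$ is bounded. Writing $\chi\operatorname{div}f=\operatorname{div}(\chi f)-\nabla\chi\cdot f$, we see that $\mathcal N\operatorname{div}:L^q\to L^q$ is bounded too.

Let $d=Z-r$ and $B=\mathcal Nd$. Then:

- $B\to0$ in $L^\infty W^{1,\gamma}$, by (6). Since $\gamma>3$, $B\to0$ uniformly.
- $\partial_tB=-\mathcal N\operatorname{div}(Zu-rv)\to0$ in $L^2L^2$, by (9).
- $B/\varepsilon=\mathcal Ns\to0$ in $L^2L^2$, by Proposition 3, because $\mathcal N:L^2\to L^2$ is compact.

We test (M) with $\varphi=\chi B$; this is justified below. Note that
$$\operatorname{div}\varphi=\chi^2d+\nabla\chi\cdot B,\qquad\operatorname{div}(r\varphi)=r\chi^2d+\nabla(r\chi)\cdot B,\qquad P+\frac{rhs}{\varepsilon}=\frac{Z^\gamma-r^\gamma}{\varepsilon^2}.$$
We obtain
$$
\begin{aligned}
\iint\chi^2\,\frac{Z^\gamma-r^\gamma}{\varepsilon^2}\,d\ \le\ &\Big[\int\chi\rho u\cdot B\Big]_0^T-\iint\chi\rho u\cdot\partial_tB-\iint(\rho u\otimes u-\nu\mathbb S):\nabla(\chi B)\\
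&-\iint(P\nabla\chi-\chi\rho\theta\nabla F)\cdot B-\iint hs\,\nabla(r\chi)\cdot\frac B\varepsilon .
\end{aligned}\tag{10}
$$
Recall that $\rho$ is bounded in $L^\infty L^3$ and $u$ in $L^2L^6$. Each term on the right tends to zero, by the following pairings.

| Term | Bounded factor | Factor tending to zero |
|---|---|---|
| 1 | $\rho u$ in $L^1$, at $t=0,T$ | $B$, uniformly |
| 2 | $\rho u$ in $L^2L^2$ | $\partial_tB$ in $L^2L^2$ |
| 3 | $\rho u\otimes u-\nu\mathbb S$ in $L^1L^{3/2}$ | $\nabla(\chi B)$ in $L^\infty L^3$ |
| 4 | $P$ and $\rho\theta$ in $L^1L^1$ | $B$, uniformly |
| 5 | $s$ in $L^2L^2$ | $B/\varepsilon$ in $L^2L^2$ |

On the left, (2) gives
$$(Z^\gamma-r^\gamma)\,d\simeq(Z-r)^2(1+Z)^{\gamma-1}\ge c\,\varepsilon^2P,$$
and the proposition follows.

It remains to justify (10) for fixed $\varepsilon$. Let the subscript $\delta$ denote convolution in $x$ with a standard nonnegative mollifier. The field $\chi B_\delta$ lies in $H^1(0,T;H^k)$ for every $k$ and has compact support in $\Omega$. It is therefore admissible in (M), by density.

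As $\delta\to0$, every term converges by the pairings above and $s\in L^2L^2$, except possibly $\iint P\chi\,(\chi d)_\delta$. (For the $L^\infty$ norms in time, use convergence at each $t$ and dominated convergence.) The exceptional integrand is bounded below by $-P\max r$, which is integrable. Fatou's lemma applies to it and gives (10). ∎

**Proof of Theorem A.** The stated convergences were obtained in Section 2 and in (9). Fatou's lemma and (3) give $v\in L^\infty L^2$.

By (6) and (9), we may pass to the limit in (T) with $G(\theta)=\theta$. If $\operatorname{div}(r\varphi)=0$, the singular term in (M) is absent. For the same reasons we may then pass to the limit in every remaining term of (M) except $\iint P\operatorname{div}\varphi$.

The function $\operatorname{div}\varphi=-r'\varphi_3/r$ is smooth, has bounded support and vanishes on $\partial\Omega$. By (3), the region within distance $\delta$ of $\partial\Omega$ contributes at most $C\delta$ to $\iint P|\operatorname{div}\varphi|$. By Proposition 4, the contribution of the rest tends to zero. Hence $\iint P\operatorname{div}\varphi\to0$. ∎

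## 5. Proof of Theorem B

We treat velocity and temperature as one vector. Put
$$U=(u,\theta),\qquad W=(v,\mathcal T),\qquad J(u,\theta)=(-\theta\nabla F,0),\qquad D_t=\partial_t+u\cdot\nabla .$$
The weak formulations extend by density to $C^1$ test functions. We use three relations:
$$
\Big[\int\Big(\tfrac12\rho|U|^2+\frac P{\gamma-1}\Big)\Big]_0^t\le\int_0^t\!\!\int\big(\rho\,JU\cdot U-\nu\mu|\nabla u|^2\big),
$$
$$
\Big[\int\rho\,U\cdot W\Big]_0^t=\int_0^t\!\!\int\big(\rho\,U\cdot D_tW+\rho\,JU\cdot W+P\operatorname{div}v-\nu\mathbb S:\nabla v\big),
$$
$$
\Big[\int\tfrac12\rho|W|^2\Big]_0^t=\int_0^t\!\!\int\rho\,W\cdot D_tW .
$$
The first is (E) together with (1). The second is the sum of (M) with $\varphi=v$ and (T) with $G=\theta$, $\phi=\mathcal T$. The third is (T) with $G=1$, $\phi=\frac12|W|^2$.

Let $\mathcal E=\int\big(\frac12\rho|U-W|^2+\frac P{\gamma-1}\big)$. Take the first relation, subtract the second and add the third. Young's inequality bounds the viscous terms, and we get
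$$
[\mathcal E]_0^t\le\int_0^t\!\!\int\big(\rho(U-W)\cdot(JU-D_tW)-P\operatorname{div}v\big)+C\nu .
$$
The limit system says that $D_tW=JW-(\nabla\Pi,0)+(u-v)\cdot\nabla W$. Therefore
$$
[\mathcal E]_0^t\le C\int_0^t\mathcal E+C\nu+\int_0^t\!\!\int\rho(u-v)\cdot\nabla\Pi .
$$
By the continuity equation and $\int rv\cdot\nabla\Pi=0$, the last term equals
$$
\Big[\int(\rho-r)\Pi\Big]_0^t-\int_0^t\!\!\int(\rho-r)(\partial_t\Pi+v\cdot\nabla\Pi).
$$
Since $\Omega$ has finite measure, (1), (2) and (4) give, for every $\eta>0$,
$$
\|\rho-r\|_1\le C\varepsilon\sqrt{\mathcal E}+C\varepsilon^2\le\eta\,\mathcal E+C_\eta\varepsilon^2 .
$$
Choose $\eta$ small enough to absorb the term at time $t$. Gronwall's lemma yields
$$\mathcal E(t)\le C\big(\mathcal E(0)+\varepsilon^2+\nu\big).$$

By (2), $\mathcal E(0)$ is bounded by the right-hand side in Theorem B. Finally, $1+\rho\simeq1+Z$ and $|\rho-Z|\le C\varepsilon^2Z$, so
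$$
(1+\rho)^{\gamma-2}\Big|\frac{\rho-r}\varepsilon\Big|^2\le CP+C\varepsilon^2(1+Z)^\gamma .
$$
By (4), the integral of the right side is at most $C(\mathcal E+\varepsilon^2)$. ∎

Both proofs are now complete. They do not depend on the appendices.

## Appendix I. Smaller adiabatic exponents

The authors of [FKNZ, §6] describe the restriction $\gamma>3$ as inconvenient and purely technical. In the present proof it is removed by truncating $d$.

Call $Z$ *renormalized* if
$$
\partial_tb(Z)+\operatorname{div}(b(Z)u)=(b(Z)-Zb'(Z))\operatorname{div}u\qquad\text{in }\mathcal D'((0,T)\times\Omega)
$$
for every smooth $b$ with compactly supported derivative. By DiPerna and Lions [DL], every solution $Z\in L^2L^2_{\rm loc}$ of the continuity equation with $u\in L^2H^1$ is renormalized. So this property is automatic for $\gamma\ge2$. For $\gamma<2$ it is customarily part of the definition of a weak solution, as in [DF].

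**Theorem C.** *Theorem A holds for every $\gamma\ge2$. It also holds for $3/2<\gamma<2$ if $Z$ is renormalized, with the density estimate replaced by (4).*

*Proof.* Choose $b$ smooth and nondecreasing, equal to the identity on $[0,M]$ and constant for large arguments. Put $d=b(Z)-r$ and $\sigma=d/\varepsilon$. By (4), uniformly in time,
$$
\|\sigma\|_2\le C,\qquad\|s-\sigma\|_1\le C\varepsilon,\qquad\|d\|_k\to0\quad(2\le k<\infty).
$$
The families $\hat s-\hat\sigma$ and $h(\hat s-\hat\sigma)$ are negligible. Hence the proof of Proposition 3 applies to $(\sigma,u-v)$. It gives $\mathcal N\sigma\to0$ in $L^2L^2$. After interpolation with the $L^2L^6$ bound, it also gives $u\to v$ in $L^2L^q_{\rm loc}$ for every $q<6$.

Use $B=\mathcal Nd$ in Proposition 4. Now $B\to0$ in $L^\infty W^{1,k}$ for all finite $k$, and
$$
\partial_tB=-\mathcal N\operatorname{div}\big(du+r(u-v)\big)+\mathcal N\big((b(Z)-Zb'(Z))\operatorname{div}u\big).
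$$
We have $|b(Z)-Zb'(Z)|\le C\mathbf 1_{\{Z>M\}}$. By (4), the argument of the last $\mathcal N$ tends to zero in $L^2L^k$ for every $k<2$. By the Sobolev embedding, $\partial_tB\to0$ in $L^2L^q$ for every $q<6$.

Since $\gamma>3/2$, $\rho u$ is locally bounded in $L^2L^p$ for some $p>6/5$, and $\rho u\otimes u$ is locally bounded in $L^1L^p$ for some $p>1$. Thus (10) holds as before, and its first four terms tend to zero. For the fifth,
$$
sB/\varepsilon=\sigma\,\mathcal N\sigma+\varepsilon^{-1}(s-\sigma)B\to0\quad\text{in }L^1L^1 .
$$
The lower bound $(Z^\gamma-r^\gamma)d\ge c\varepsilon^2P$ persists, because $d\ge M/2$ and $Z^\gamma-r^\gamma\ge\varepsilon^2P$ on $\{Z>M\}$. So Proposition 4 holds.

Finally, $\rho u\to rv$ in $L^2L^{6/5}_{\rm loc}$ and $u\rightharpoonup v$ in $L^2L^6$. This suffices to pass to the limit in $\rho u\otimes u$ and $\rho\theta u$, and the proof ends as in Section 4. ∎

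## Appendix II. The density term in Theorem B

Take $v=0$, $\mathcal T=0$, $\Theta\equiv1$, $u_{0,\varepsilon}=0$, $\nu=\varepsilon$ and $D=1$. The system is then isentropic, and finite energy weak solutions exist for $\gamma>3/2$ by the theory of [L2, FNP]. (The slip problem reduces to a periodic one by reflection.) The estimate printed in [FKNZ, Theorem 2.1] would imply
$$
\sup_t\int|s|^\gamma\le c\big(2\varepsilon+\|\rho^{(1)}_{0,\varepsilon}\|_2^2\big). \tag{11}
$$
We show that (11) fails for $\gamma\ne2$.

**The case $\gamma<2$.** Take $\rho^{(1)}_{0,\varepsilon}\equiv\sqrt\varepsilon$. At $t=0$, (11) reads $\varepsilon^{\gamma/2}\le3c\varepsilon$, which is false for small $\varepsilon$.

**The case $\gamma>2$.** Here the obstruction is the focusing of sound waves. Fix $x_0\in\Omega$ and $f\in C_c^\infty(\mathbb R^3)$ with $|f|\le1$. Take $\varepsilon=\ell^4$ and $\rho^{(1)}_{0,\varepsilon}(x)=f((x-x_0)/\ell)$, so that $E(0)\le C\ell^3$. In the variables $y=(x-x_0)/\ell$ and $t'=t/(\varepsilon\ell)$, the equations are
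$$
\partial_{t'}s+\operatorname{div}_y(\rho u)=0,\qquad
\partial_{t'}(\rho u)+r\nabla_y(hs)=\operatorname{div}_y\big(\ell^7\,\mathbb S(\nabla_yu)-\varepsilon\rho u\otimes u-\varepsilon P\,\mathbb I\big).
$$
In these variables, (E) bounds $s$ and $\sqrt\rho\,u$ in $L^\infty L^2$, $P$ in $L^\infty L^1$, and $\ell^{7/2}\nabla_yu$ in $L^2L^2$. So the right side tends to zero in distributions as $\ell\to0$. Hence $s$ converges weakly to the solution of
$$\partial_{t'}^2\sigma=c_0^2\Delta\sigma\ \text{ in }\mathbb R^3,\qquad\sigma(0)=f,\quad\partial_{t'}\sigma(0)=0,\qquad c_0^2=\gamma r(x_0)^{\gamma-1}.$$
Divide (11) by $\ell^3$ and use weak lower semicontinuity. This gives $\sup_{t'}\|\sigma(t')\|_\gamma^\gamma\le c\|f\|_2^2$, with $c$ independent of $f$.

Now take $f(y)=\zeta((|y|-1)/a)$ with $a$ small, where $\zeta\in C_c^\infty(1,2)$ is nonzero and $0\le\zeta\le1$. The formula for radial waves gives
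$$
\sigma(1/c_0,y)=\frac{1+|y|}{2|y|}\,\zeta(|y|/a)\qquad\text{for }|y|<1 .
$$
Thus $\|\sigma(1/c_0)\|_\gamma^\gamma\gtrsim a^{3-\gamma}$, while $\|f\|_2^2\lesssim a$. Letting $a\to0$ gives a contradiction. ∎
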